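\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\hn}{\hat{\mathfrak{n}}}
\newcommand{\hb}{\hat{\mathfrak{b}}}
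\newcommand{\hr}{\hat{\mathfrak{r}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}

\begin{document}

\title{Noncommutative Schur polynomials beyond the crystal limit and $\theta$-functions on the global nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the crystal limit of the $U_q\widehat{\mathfrak{sl}}(2)$-vertex model on $n$ sites, the matrix elements of the noncommutative Schur polynomials $s_\lambda(\cA)$ are WZNW fusion coefficients. In the $q$-boson model they deform to polynomials in $t=q^2$, the cylindric Kostka--Foulkes polynomials. We show that if $\lambda$ has at most $n+1$ rows, each of these polynomials is the Hilbert series of a graded space of generalized $\theta$-functions on the global nilpotent cone of the Riemann sphere. Its coefficients are therefore non-negative. This proves a conjecture of Korff, who predicted positivity for at most $n-1$ rows. The bound $n+1$ is optimal for every $n$ and every particle number $k\geq2$. We also obtain graded $GL_l$-modules whose characters are the cylindric $q$-Whittaker polynomials in $l\leq n+1$ variables.
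\end{abstract}

\section{Introduction}

Matrix elements of commuting transfer matrices sometimes turn out to be dimensions of vector spaces. The example which concerns us is the $U_q\widehat{\mathfrak{sl}}(2)$-vertex model with infinite spin on a ring of $n$ sites. Korff \cite{K10} showed that in the crystal limit $q\to0$ its transfer matrix generates complete symmetric polynomials $h_r(\cA)$ in the affine plactic algebra. By the theorem of Korff and Stroppel \cite{KS}, with which \cite{K10} concludes, the matrix elements of the Jacobi--Trudi determinants $s_\lambda(\cA)$ are the fusion coefficients of the $\widehat{\mathfrak{sl}}(n)_k$ Wess--Zumino--Novikov--Witten (WZNW) model. They are dimensions of spaces of generalized $\theta$-functions, and so they are non-negative in spite of the signs in the determinant.

In \cite{K13} the construction was lifted to generic $q$, where it belongs to the $q$-boson model. The matrix elements of $s_\lambda(\cA)$ become polynomials $K^\nu_{\lambda\mu}(t)$ in $t=q^2$. They are the Schur coefficients of cylindric $q$-Whittaker polynomials. On numerical evidence Korff conjectured \cite[Section 1.3]{K13} that their coefficients are non-negative whenever $\lambda$ has at most $n-1$ rows, and he asked for a representation-theoretic explanation. Two degenerations are well understood. One is $t=0$; see \cite{KS}, and \cite{Lee,KP,Dobner} for the related positivity of cylindric Schur functions. The other is the model with open boundary conditions, which includes the ordinary Kostka--Foulkes polynomials; see \cite{Broer,GH} and the recent refinements in \cite{DJL}. To our knowledge the conjecture itself has remained open.

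In this article we prove it and determine the exact range in which it holds. We show that for $\lambda$ with at most $n+1$ rows
\[
K^\nu_{\lambda\mu}(t)=\sum_{e\geq0}t^e\dim H^0\bigl(\fN,\cL_\nu\otimes V^\lambda(1)\bigr)_e ;
\]
see Theorem \ref{main}. Here $\fN$ is a stack of parabolic bundles on the Riemann sphere equipped with a nilpotent endomorphism, and $e$ is the degree in that endomorphism. The term $e=0$ is the space of $\theta$-functions of the crystal limit. With $n+2$ rows negative coefficients always occur (Proposition \ref{sharp}).

Section 2 recalls the model. In Section 3 we express every $K^\nu_{\lambda\mu}(t)$ as an Euler characteristic and show that there is no cohomology in negative degree. Section 4 removes the cohomology in positive degree, and Section 5 draws the conclusions. A stratification argument is deferred to the appendix.

The proof rests on two published vanishing theorems, due to Teleman \cite{T98} and Slofstra \cite{Sl}, which are stated in Section 4. The link between $q$-bosons and gauge theory with an adjoint field goes back to \cite{OY,GP}. Index formulae and related vanishing theorems for Higgs bundles are proved in \cite{TW,AGP,HL}. The idea of reducing such theorems to local ones over powers of the curve is taken from \cite{FGT,FT}. Our main additions are a local vanishing result which allows $n+1$ rows at a point where the Higgs field has no pole (Proposition \ref{local}), and the construction of a complex which computes $K^\nu_{\lambda\mu}(t)$ and lies in a single degree.

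\section{Noncommutative Schur polynomials for generic $q$}

\subsection{The transfer matrix}

Fix $n\geq1$ and $k\geq2$, and put $(t)_r=(1-t)\cdots(1-t^r)$. Let $\cH$ be the $\C(t)$-vector space with basis $|m_1,\ldots,m_n\rangle$, $m_i\in\Z_{\geq0}$, and let $\cH_k$ be the subspace with $\sum m_i=k$. The operator $\varphi_i$ lowers $m_i$ by one, and gives zero if $m_i=0$. The operator $\varphi_i^*$ raises $m_i$ to $m_i+1$ and multiplies by $1-t^{m_i+1}$. Put $a_i=\varphi_i\varphi_{i+1}^*$.

\begin{definition}[\cite{K13}]
The transfer matrix is $Q(u)=\sum_{r\geq0}u^rh_r(\cA)$, where
\begin{equation}\label{hdef}
h_r(\cA)=\sum_{\varepsilon_0+\cdots+\varepsilon_{n-1}=r}
\frac{(z\varphi_1^*)^{\varepsilon_0}\,a_1^{\varepsilon_1}\cdots a_{n-1}^{\varepsilon_{n-1}}\,\varphi_n^{\varepsilon_0}}{(t)_{\varepsilon_0}\cdots(t)_{\varepsilon_{n-1}}} .
\end{equation}
For a partition $\lambda$ with $\ell(\lambda)$ rows put $s_\lambda(\cA)=\det(h_{\lambda_i-i+j}(\cA))_{1\leq i,j\leq\ell(\lambda)}$.
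\end{definition}

The $h_r(\cA)$ commute by \cite{K13}; this also follows from (\ref{hproduct}) below. At $t=0$ they are the operators of \cite[Section 4]{K10}.

\subsection{Periodic sequences}

It is convenient to record the positions of the particles. For $\gamma\in\Z^k$ write $|\gamma|=\gamma_1+\cdots+\gamma_k$, and extend $\gamma$ to a sequence indexed by $\Z$ through $\gamma_{p+k}=\gamma_p-n$. The weakly decreasing sequences form the set
\[
\cP=\{\nu\in\Z^k:\nu_1\geq\cdots\geq\nu_k\geq\nu_1-n\}.
\]
For $\nu\in\cP$ let $m_i$ be the number of $p\in\Z$ with $\nu_p=i$, and put
\[
|\nu\rangle=z^{\sum_{p=1}^k\lfloor(\nu_p-1)/n\rfloor}\,|m_1,\ldots,m_n\rangle .
\]
These vectors form a $\C(t)$-basis of $\cH_k[z^{\pm1}]$. We denote the dual basis by $\langle\nu|$. The \emph{cylindric Kostka--Foulkes polynomials} are
\[
K^\nu_{\lambda\mu}(t)=\langle\nu|s_\lambda(\cA)|\mu\rangle,\qquad\mu,\nu\in\cP .
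\]
Shifting the index $p$ by one multiplies $|\nu\rangle$ by $z^{\pm1}$. Applying the same shift to $\mu$ and $\nu$ therefore does not change $K^\nu_{\lambda\mu}(t)$, and in Sections 3 and 4 we may and do assume that
\begin{equation}\label{normal}
\mu_1-\mu_k<n .
\end{equation}

Let $\mathbf e_p$ be the unit vectors. Put $\alpha_i=\mathbf e_i-\mathbf e_{i+1}$ for $0<i<k$ and $\alpha_0=\mathbf e_k-\mathbf e_1$. For $0\leq i<k$ put $\gamma^{(i)}=\gamma_i-\gamma_{i+1}$, so that $\gamma^{(0)}=n-\gamma_1+\gamma_k$. If $\gamma^{(i)}=-1$, we call the replacement $\gamma\mapsto\gamma+\alpha_i$ a \emph{move of colour $i$}. It interchanges $\gamma_p$ and $\gamma_{p+1}$ for all $p\equiv i\bmod k$.

\begin{proposition}[Pieri rule]\label{pieri}
Let $\nu\in\cP$. For each $\beta\in\{0,1\}^k$ a finite number $\iota(\nu,\beta)$ of moves takes $\nu-\beta$ to an element $(\nu-\beta)^+\in\cP$, and
\[
\langle\nu|\,h_r(\cA)=\sum_{\beta\in\{0,1\}^k,\ |\beta|=r}t^{\iota(\nu,\beta)}\,\langle(\nu-\beta)^+| .
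\]
\end{proposition}

\begin{proof}
Repeat the entries of $\beta$ periodically. A block of $\nu$ is a maximal interval of $\Z$ on which $\nu$ is constant. Modulo the period, the blocks are those with values $1,\ldots,n$, and their lengths are $m_1,\ldots,m_n$. Subtracting $\beta$ creates no inversion between different blocks. Within a block it creates one inversion for each $1$ of $\beta$ which precedes a $0$. Each move removes exactly one inversion modulo the period, so we let $\iota(\nu,\beta)$ be their number.

The sorted sequence depends only on the numbers $\varepsilon_{i-1}$ of ones in the block of value $i$. With these numbers fixed, the sum of $t^{\iota(\nu,\beta)}$ is $\prod_i\qbin{m_i}{\varepsilon_{i-1}}$. On the other hand, the corresponding term of (\ref{hdef}) acts at site $i$ as $(\varphi_i^*)^{\varepsilon_{i-1}}\varphi_i^{\varepsilon_i}/(t)_{\varepsilon_{i-1}}$, where $\varepsilon_n=\varepsilon_0$. It reaches $|\nu\rangle$ only from $|(\nu-\beta)^+\rangle$, and it does so with the same product of binomials.
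\end{proof}

\begin{remark}\label{finitesort}
The same argument on the interval $\{1,\ldots,k\}$ shows the following. If $\gamma_1\geq\cdots\geq\gamma_k$ and $\beta\in\{0,1\}^k$, then moves of non-zero colour take $\gamma-\beta$ to its weakly decreasing rearrangement.
\end{remark}

\begin{example}
For $n=2$ and $k=3$ the determinant $s_{(1,1,1)}=h_1^3-2h_1h_2+h_3$ gives, after cancellation,
\[
s_{(1,1,1)}(\cA)\,|3,0\rangle=z\,(t+2t^2)\,|2,1\rangle+t^3\,|0,3\rangle .
\]
This partition has $n+1$ rows, and the result vanishes in the crystal limit.
\end{example}

\section{Matrix elements as Euler characteristics}

\subsection{Parabolic bundles on the sphere}

Let $G=SL_k(\C)$, let $B$ be the upper triangular subgroup and $T$ the diagonal torus. Their Lie algebras are $\mathfrak g,\mathfrak b,\mathfrak t$, and $\mathfrak n=[\mathfrak b,\mathfrak b]$. A vector $\gamma\in\Z^k$ defines a character $\C_\gamma$. Fix $\mu\in\cP$ satisfying (\ref{normal}). Let $P\supset T$ be the parabolic subgroup whose roots are the $\alpha$ with $\langle\alpha,\mu\rangle\leq0$, and let $\mathfrak p$ be its Lie algebra.

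Let $\fM$ be the smooth stack of $G$-bundles $E$ on $X=\PP^1$ with a reduction of the fibre at $0$ to $P$ and of the fibre at $\infty$ to $B$. If $M$ is a module for the structure group at $x\in X$, we write $M(x)$ for the associated sheaf on $\fM$. Let $\Theta=\det R\Gamma(X,E)^{-1}$, with $E$ regarded as a vector bundle of rank $k$, and put
\[
\cL_\gamma=\Theta^n\otimes\C_\mu(0)\otimes\C_{-\gamma}(\infty).
\]
Let $\cE\subset\operatorname{ad}E$ be the sheaf of sections with values in $\mathfrak p$ at $0$ and in $\mathfrak b$ at $\infty$. Let $\cF\subset\cE$ be the subsheaf of sections with values in $\mathfrak n$ at $\infty$. Both are vector bundles on $\fM\times X$.

By the Birkhoff decomposition \cite[Chapter 8]{PS}, every point of $\fM$ is isomorphic to some $E_{d,w}$ with $d\in\Z^k$, $|d|=0$ and $w\in\mathfrak S_k$. This is the bundle $\bigoplus_p\cO(d_p)$ with the standard reduction at $0$ and with the standard reduction at $\infty$ translated by $w$. The torus $T$ acts on it, and there are line bundles $\cE_\alpha$, one for each root, with
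\begin{equation}\label{split}
\cE=(\mathfrak t\otimes\cO)\oplus\bigoplus_\alpha\cE_\alpha,\qquad
\cF=(\mathfrak t\otimes\cO(-1))\oplus\bigoplus_\alpha\cE_\alpha .
\end{equation}
In particular $H^1(\cF)=H^1(\cE)$.

Each isomorphism class is a smooth locally closed substack of $\fM$, which we call a stratum. Its normal space is $H^1(\cE)$. The strata of codimension at most $c$ are finite in number and form an open substack $\fM_{\leq c}$. Local cohomology of a flat sheaf on a smooth stack vanishes below the codimension of the support. Hence each cohomology group of a flat quasi-coherent sheaf on $\fM$ can be computed on $\fM_{\leq c}$ for large $c$, and it commutes with direct limits of such sheaves.

\subsection{The nilpotent cone}

Let $\fN$ be the stack of pairs $(E,y)$ with $E\in\fM$ and $y\in H^0(X,\cF)$. The characteristic polynomial of $y$ is constant along $X$, so $y$ is everywhere nilpotent. Thus $\fN$ is a parabolic version of Laumon's global nilpotent cone \cite{Laumon}. Writing $\pi$ for projections onto $\fM$, we define perfect complexes on $\fM$ by the derived symmetric powers
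\[
\cK_e=S^e\bigl((R\pi_*\cF)^\vee\bigr),\qquad e\geq0 .
\]

\begin{proposition}\label{lci}
The complex $\cK_e$ is a sheaf, placed in degree $0$. It is the sheaf of functions on $\fN$ which are homogeneous of degree $e$ in $y$.
\end{proposition}

\begin{proof}
On a smooth affine chart of $\fM$ represent $R\pi_*\cF$ by a map of vector bundles $F^0\to F^1$. This map is a section of the pull-back of $F^1$ to the total space of $F^0$. Its zero locus is the corresponding chart of $\fN$, and $\bigoplus_e\cK_e$ is the direct image of its Koszul complex. Over any stratum the zero locus has codimension
\[
h^1(\cE)+\operatorname{rk}F^0-h^0(\cF)=h^1(\cF)+\operatorname{rk}F^0-h^0(\cF)=\operatorname{rk}F^1 .
\]
Only finitely many strata meet the chart. So the section is regular, and the Koszul complex resolves the structure sheaf of its zero locus.
\end{proof}

We need a second description of $\cK_e$. Let $\sigma:X^e\to X^e/\mathfrak S_e=\PP^e$ be the quotient map. It is finite and flat, so $\cS_e=(\sigma_*\cF^{\boxtimes e})^{\mathfrak S_e}$ is a vector bundle on $\fM\times\PP^e$. The K\"unneth formula gives $R\pi_*\cS_e=S^e(R\pi_*\cF)$. If $\omega$ is the canonical bundle of $\PP^e$, Serre duality then gives
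\begin{equation}\label{serre}
\cK_e=R\pi_*(\cS_e^\vee\otimes\omega)[e].
\end{equation}

Let $Y$ be a smooth projective variety and $\tau:\fM\times Y\to Y$ the projection. Call a vector bundle $\cG$ on $\fM\times Y$ \emph{bounded} if the weights of $T$ on $\cG|_{E_{d,w}\times Y}$ lie in a finite set independent of $(d,w)$. The bundles $\cS_e$, $\C_\mu(0)$ and $\C_{-\gamma}(\infty)$ are bounded. So is the family $V(x)$, $x\in X$, for any finite-dimensional $G$-module $V$. The following lemma is proved in the appendix.

\begin{lemma}\label{strata}
\begin{enumerate}
\item[(a)] If $\cG$ is bounded, then $R\tau_*(\Theta^n\otimes\cG)$ is a perfect complex on $Y$.
\item[(b)] Let $\nu\in\cP$ with $|\nu|=|\mu|$. Then $R\Gamma(\fM,\cL_\nu\otimes\cK_e)$ is $\C$ if $\nu=\mu$ and $e=0$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\subsection{Relation with the transfer matrix}

By (\ref{serre}) and Lemma \ref{strata}(a), the series
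\[
\Phi_V(\gamma)=\sum_{e\geq0}t^e\,\chi\bigl(\fM,\cL_\gamma\otimes V(1)\otimes\cK_e\bigr)\in\Z[[t]]
\]
is defined for every finite-dimensional $G$-module $V$ and every $\gamma\in\Z^k$. Here $V(1)$ is evaluated at the point $1\in X$.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[(a)] $\Phi_{V\otimes V'}(\gamma)=\sum_\beta\Phi_V(\gamma-\beta)$, where $\beta$ runs over the weights of $V'$ with multiplicity.
\item[(b)] If $\gamma^{(i)}=-1$, then $\Phi_V(\gamma)=t\,\Phi_V(\gamma+\alpha_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{strata}(a) with $Y=\PP^e\times X$. The fibres of a perfect complex on $X$ have constant Euler characteristic, so $\chi(\fM,\cL_\gamma\otimes V(1)\otimes V'(x)\otimes\cK_e)$ does not depend on $x$. Move $x$ from $1$ to $\infty$, where $V'(\infty)$ is filtered by the line bundles $\C_\beta(\infty)$.

(b) The reduction at $\infty$ is an Iwahori structure. Enlarging the Iwahori subgroup to the minimal parahoric subgroup with affine simple root $i$ defines a $\PP^1$-bundle $\fM\to\fM^i$. For $i\neq0$ its fibres vary one step of the flag. For $i=0$ they consist of Hecke modifications at $\infty$. On a fibre $\Theta$ has degree $\delta_{i0}$, and $\cL_\gamma$ has degree $\gamma^{(i)}=-1$.

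Let $\cF'\subset\cF$ consist of the sections which lie, near $\infty$, in the pro-nilpotent radical of the parahoric subalgebra. Define $\cK'_e$ from $\cF'$ as $\cK_e$ was defined from $\cF$. The quotient $\cF/\cF'$ is the line $\C_{\alpha_i}(\infty)$, supported at $\infty$. Hence there is an exact triangle
\[
\C_{-\alpha_i}(\infty)\otimes\cK_{e-1}\longrightarrow\cK_e\longrightarrow\cK'_e ,
\]
where $\cK_{-1}=0$. Both $V(1)$ and $\cK'_e$ are pulled back from $\fM^i$, so $\cL_\gamma\otimes V(1)\otimes\cK'_e$ has no cohomology. The claim follows.
\end{proof}

Write $\Lambda^r=\Lambda^r\C^k$. Let $V^\lambda$ be the irreducible module whose highest weight is the conjugate partition $\lambda'$, with $V^\lambda=0$ if $\lambda_1>k$.

\begin{proposition}\label{euler}
For every $\nu\in\cP$ and every partition $\lambda$ of $|\nu|-|\mu|$ we have $K^\nu_{\lambda\mu}(t)=\Phi_{V^\lambda}(\nu)$.
\end{proposition}

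\begin{proof}
We claim that, whenever $r_1+\cdots+r_l=|\nu|-|\mu|$,
\begin{equation}\label{hproduct}
\langle\nu|h_{r_1}(\cA)\cdots h_{r_l}(\cA)|\mu\rangle=\Phi_{\Lambda^{r_1}\otimes\cdots\otimes\Lambda^{r_l}}(\nu).
\end{equation}
For $l=0$ this is Lemma \ref{strata}(b). The weights of $\Lambda^r$ are the $\beta\in\{0,1\}^k$ with $|\beta|=r$, so Lemma \ref{rules} gives
\[
\Phi_{\Lambda^r\otimes V}(\nu)=\sum_{|\beta|=r}t^{\iota(\nu,\beta)}\,\Phi_V\bigl((\nu-\beta)^+\bigr).
\]
This is the recursion of Proposition \ref{pieri}, and (\ref{hproduct}) follows by induction. Finally, $\Phi_V$ is additive in $V$, and $V^\lambda=\det(\Lambda^{\lambda_i-i+j})$ in the representation ring.
\end{proof}

\section{Vanishing of the higher cohomology}

\subsection{At a single point}

Let $O=\C[[\zeta]]$. For a parabolic subgroup $R\supset B$ let $\hat R\subset G(O)$ be its preimage under $\zeta\mapsto0$, and let $\hr$ be the Lie algebra of $\hat R$. Put $I=\hat B$, and let $\hn\subset\hb$ be the preimage of $\mathfrak n$. We write $\C[\hr]=\bigoplus_eS^e\hr^*$, where $\hr^*$ is the continuous dual, and likewise for $\hn$. Modules for $R$ are regarded as modules for $\hat R$.

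For $\kappa\in\cP$ let $L(\kappa)$ be the integrable highest weight $\widehat{\mathfrak{sl}}(k)$-module of level $n$ with Dynkin labels $\kappa^{(i)}$. It is a rational $G(O)$-module.

\begin{definition}
A rational $I$-module $M$ is \emph{acyclic} if $H^j(I,L(\kappa)\otimes M)=0$ for all $j>0$ and all $\kappa\in\cP$.
\end{definition}

Acyclicity passes to extensions, direct sums and direct summands. Since $\hat R/I$ is a flag variety, a module for $\hat R$ has the same cohomology over $\hat R$ as over $I$.

\begin{theorem}[Slofstra {\cite[Section 2]{Sl}}]\label{slofstra}
If $\gamma\in\cP$, then $\C[\hn]\otimes\C_{-\gamma}$ is acyclic.
\end{theorem}

In \cite{Sl} the result is the vanishing, in positive degree, of the continuous cohomology of the affine Borel subalgebra relative to the full affine Cartan subalgebra. The coefficients are $L(\kappa)\otimes\C[\hn]\otimes\C_{-\hat\gamma}$, where $\hat\gamma$ is a dominant weight of $L(\kappa)$. Our cohomology group is the direct sum of these groups over all affine weights $\hat\gamma$ of level $n$ with finite part $\gamma$. If such a $\hat\gamma$ is not a weight of $L(\kappa)$, then it does not lie below the highest weight \cite[Proposition 12.5]{Kac}, and its cochain complex is zero.

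\begin{lemma}\label{localmove}
Let $\gamma^{(i)}=-1$ and let $V$ be a $G$-module, assumed trivial if $i=0$. If $\C[\hn]\otimes V\otimes\C_{-\gamma-\alpha_i}$ is acyclic, then so is $\C[\hn]\otimes V\otimes\C_{-\gamma}$.
\end{lemma}

\begin{proof}
Let $\hn_i\subset\hn$ be the pro-nilpotent radical of the $i$th minimal parahoric subalgebra. There is an exact sequence
\[
0\to\C[\hn]\otimes\C_{-\alpha_i}\to\C[\hn]\to\C[\hn_i]\to0 .
\]
The centrally extended parahoric subgroup acts on $L(\kappa)\otimes\C[\hn_i]\otimes V$. Its quotient by the Iwahori subgroup is $\PP^1$, on which the level $n$ weight $\gamma$ defines a line bundle of degree $\gamma^{(i)}=-1$. By the tensor identity for induction, $H^*(I,L(\kappa)\otimes\C[\hn_i]\otimes V\otimes\C_{-\gamma})=0$. The long exact sequence completes the proof.
\end{proof}

\begin{lemma}\label{parabolic}
Let $M$ be an $R$-module. If $\C[\hn]\otimes M$ is acyclic, then so is $\C[\hr]\otimes M$.
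\end{lemma}

\begin{proof}
The $I$-module $S^e\hb^*$ has a finite filtration with quotients $S^a\mathfrak t^*\otimes S^{e-a}\hn^*$, and $I$ acts trivially on $\mathfrak t^*$. Hence $\C[\hb]\otimes M$ is acyclic.

Let $\mathfrak l$ be the Levi quotient of $\hr$, and let $\tilde{\mathfrak l}\to\mathfrak l$ be the Grothendieck--Springer map. Then $\hat R\times^I\hb=\hr\times_{\mathfrak l}\tilde{\mathfrak l}$, so flat base change gives
\[
R\operatorname{Ind}_I^{\hat R}\C[\hb]=\C[\hr]\otimes_{\C[\mathfrak l]}R\Gamma(\tilde{\mathfrak l},\cO).
\]
The map $\tilde{\mathfrak l}\to\mathfrak l$ is proper and generically finite, and $\tilde{\mathfrak l}$ is smooth with trivial canonical bundle. By the Grauert--Riemenschneider theorem $R\Gamma(\tilde{\mathfrak l},\cO)$ lies in degree $0$. The trace splits off $\C[\mathfrak l]$ as an equivariant $\C[\mathfrak l]$-module summand. Therefore $H^j(\hat R,L(\kappa)\otimes\C[\hr]\otimes M)$ is a direct summand of $H^j(I,L(\kappa)\otimes\C[\hb]\otimes M)$.
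\end{proof}

The next proposition is where the bound $n+1$ arises.

\begin{proposition}\label{local}
\begin{enumerate}
\item[(a)] If $\gamma\in\cP$ is a character of $R$, then $\C[\hr]\otimes\C_{-\gamma}$ is acyclic.
\item[(b)] If $\ell(\lambda)\leq n+1$, then $\C[\mathfrak g\otimes O]\otimes V^\lambda$ is acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Theorem \ref{slofstra} and Lemma \ref{parabolic}. For (b) we show by induction on $l$ that
\begin{equation}\label{claim}
\C[\hn]\otimes\Lambda^{r_1}\otimes\cdots\otimes\Lambda^{r_l}\otimes\C_{-\gamma}
\end{equation}
is acyclic whenever $\gamma_1\geq\cdots\geq\gamma_k$ and $\gamma_1-\gamma_k+l\leq n+1$.

Let $l=0$. If $\gamma_1-\gamma_k\leq n$, we apply Theorem \ref{slofstra}. If $\gamma_1-\gamma_k=n+1$, let $\beta\in\{0,1\}^k$ mark the entries of $\gamma$ which equal $\gamma_k$. Then $\gamma+\beta\in\cP$, so by Proposition \ref{pieri} a sequence of moves takes $\gamma$ into $\cP$. We conclude by Lemma \ref{localmove}, with $V$ trivial, and Theorem \ref{slofstra}.

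Let $l>0$. The $B$-module $\Lambda^{r_l}\otimes\C_{-\gamma}$ is filtered by the characters $\C_{-(\gamma-\beta)}$ with $\beta\in\{0,1\}^k$ and $|\beta|=r_l$. By Remark \ref{finitesort}, moves of non-zero colour take $\gamma-\beta$ to a weakly decreasing vector $\gamma'$. It satisfies $\gamma'_1-\gamma'_k\leq\gamma_1-\gamma_k+1$, so the induction hypothesis applies to $\gamma'$ and $l-1$. Lemma \ref{localmove}, with $V=\Lambda^{r_1}\otimes\cdots\otimes\Lambda^{r_{l-1}}$, now shows that every quotient in the resulting filtration of (\ref{claim}) is acyclic.

Take $\gamma=0$ and $l=\ell(\lambda)$. Since $V^\lambda$ is a direct summand of $\Lambda^{\lambda_1}\otimes\cdots\otimes\Lambda^{\lambda_l}$, the module $\C[\hn]\otimes V^\lambda$ is acyclic. Now apply Lemma \ref{parabolic} with $R=G$.
\end{proof}

\subsection{On the sphere}

Let $x_1,\ldots,x_s$ be distinct points of $X$, with $s\geq1$. Let $\mathbf X$ be the moduli scheme of $G$-bundles on $X$ with trivializations on the formal discs around these points. The following result is proved in \cite{T98}. We use it in the form given by \cite[Theorems 3 and 4]{T97}.

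\begin{theorem}[Teleman]\label{teleman}
We have $H^j(\mathbf X,\Theta^n)=0$ for $j>0$, and $H^0(\mathbf X,\Theta^n)$ is a finite direct sum of modules $L(\kappa_1)\otimes\cdots\otimes L(\kappa_s)$.
\end{theorem}

Suppose that the points include $0$ and $\infty$. Then $\fM$ is the quotient of $\mathbf X$ by $\prod_a\hat R_a$, where $R_a$ is $P$ at $0$, $B$ at $\infty$, and $G$ elsewhere. At $0$ we conjugate by the longest element of $\mathfrak S_k$. This turns $P$ into a parabolic subgroup containing $B$, and $\C_\mu$ into $\C_{-\gamma}$ with $\gamma=(-\mu_k,\ldots,-\mu_1)\in\cP$.

\begin{corollary}\label{product}
If each $M_a$ is an acyclic $\hat R_a$-module, then
\[
H^j\Bigl(\fM,\Theta^n\otimes\bigotimes_aM_a(x_a)\Bigr)=0\qquad\text{for }j>0 .
\]
\end{corollary}

\begin{proof}
By descent and Theorem \ref{teleman}, this group is the $j$th cohomology of $\prod_a\hat R_a$ with coefficients in $H^0(\mathbf X,\Theta^n)\otimes\bigotimes_aM_a$. The coefficient module is a direct sum of modules $\bigotimes_a(L(\kappa_a)\otimes M_a)$, and the K\"unneth formula applies.
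\end{proof}

\begin{proposition}\label{vanishing}
If $\nu\in\cP$ and $\ell(\lambda)\leq n+1$, then
\[
H^j\bigl(\fM,\cL_\nu\otimes V^\lambda(1)\otimes\cK_e\bigr)=0\qquad\text{for all }j>0\text{ and }e\geq0 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{strata}(a), $C=R\tau_*(\cL_\nu\otimes V^\lambda(1)\otimes\cS_e^\vee)$ is a perfect complex on $\PP^e$. By (\ref{serre}), the group in question is $H^j(\PP^e,C\otimes\omega[e])$.

We first compute the local cohomology of $C\otimes\omega[e]$ at a closed point $D\in\PP^e$. Write $D$ as an effective divisor $\sum_ae_ax_a$ on $X$. We allow $e_a=0$, so that the $x_a$ include $0$, $1$ and $\infty$. The sections of $\cF$ on the formal disc at $x_a$ are associated with the $\hat R_a$-module
\[
\mathfrak f_a=\hat{\mathfrak p}\ \text{ at }0,\qquad\mathfrak f_a=\hn\ \text{ at }\infty,\qquad\mathfrak f_a=\mathfrak g\otimes O\ \text{ elsewhere}.
\]
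The group $\mathfrak S_e$ permutes the points of $\sigma^{-1}(D)$ transitively, with stabilizer $\prod_a\mathfrak S_{e_a}$. Hence the completion of $\cS_e$ along $\fM\times\{D\}$ is associated with the completed tensor product of the modules $(\mathfrak f_a^{\hat\otimes e_a})^{\mathfrak S_{e_a}}$. By local duality, the local cohomology of $\cS_e^\vee\otimes\omega$ along $\fM\times\{D\}$ lies in degree $e$ and is the continuous dual of this completion. That dual is $\bigotimes_a(S^{e_a}\mathfrak f_a^*)(x_a)$. Local cohomology commutes with $R\tau_*$, so
\[
H^j_D(\PP^e,C\otimes\omega[e])=H^j\Bigl(\fM,\Theta^n\otimes\bigotimes_aM_a(x_a)\Bigr),\qquad M_a=S^{e_a}\mathfrak f_a^*\otimes U_a .
\]
Here $U_a$ is $\C_{-\nu}$ at $\infty$, $\C_\mu$ at $0$, $V^\lambda$ at $1$, and trivial elsewhere.

Every $M_a$ is acyclic. At $\infty$ this is Theorem \ref{slofstra}, at $0$ it is Proposition \ref{local}(a), and at the other points it is Proposition \ref{local}(b). By Corollary \ref{product} the local cohomology vanishes for $j>0$.

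By local duality again, $H^j_D(\PP^e,C\otimes\omega[e])$ is the Matlis dual of the stalk at $D$ of the cohomology sheaf of $C^\vee$ in degree $-j$. These sheaves are coherent and $D$ is arbitrary, so $C^\vee$ has no cohomology sheaves in negative degree. Hence $H^{-j}(\PP^e,C^\vee)=0$ for $j>0$. Serre duality on $\PP^e$ gives the assertion.
\end{proof}

\section{The graded WZNW fusion coefficients}

For a vector bundle $\cG$ on $\fM$, write $H^j(\fN,\cG)_e$ for the cohomology of its pull-back to $\fN$ in homogeneous degree $e$. By Proposition \ref{lci} this is $H^j(\fM,\cG\otimes\cK_e)$.

\begin{theorem}\label{main}
Let $n\geq1$ and $k\geq2$. Let $\mu,\nu\in\cP$, shifted so that (\ref{normal}) holds, and let $\lambda$ be a partition of $|\nu|-|\mu|$ with at most $n+1$ rows. Then $H^j(\fN,\cL_\nu\otimes V^\lambda(1))_e=0$ for all $j>0$ and all $e$, and
\[
\langle\nu|s_\lambda(\cA)|\mu\rangle=\sum_{e\geq0}t^e\dim H^0\bigl(\fN,\cL_\nu\otimes V^\lambda(1)\bigr)_e .
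\]
In particular, if $\ell(\lambda)\leq n+1$, then every matrix element of $s_\lambda(\cA)$ lies in $\Z_{\geq0}[t]$.
\end{theorem}

\begin{proof}
By Proposition \ref{euler}, the coefficient of $t^e$ on the left is the Euler characteristic of $\cL_\nu\otimes V^\lambda(1)\otimes\cK_e$. By Proposition \ref{lci} this complex is a sheaf, so it has no cohomology in negative degree. By Proposition \ref{vanishing} it has none in positive degree. The matrix elements with $|\nu|-|\mu|\neq|\lambda|$ are zero.
\end{proof}

\begin{remark}
For $\ell(\lambda)\leq n$, the part of degree zero is $H^0(\fM,\cL_\nu\otimes V^\lambda(1))$. This is the space of generalized $\theta$-functions for $SL_k$ at level $n$ on the sphere with three punctures. At $t=0$ we thus recover the interpretation of the matrix elements given in \cite{KS,K10}, in its level--rank dual form.
\end{remark}

The hypothesis on the number of rows cannot be weakened.

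\begin{proposition}\label{sharp}
For all $n\geq1$ and $k\geq2$, the partition $\lambda=(k-1,1^{n+1})$, which has $n+2$ rows, satisfies $K^\nu_{\lambda\mu}(0)=-1$ for $\mu=(0,\ldots,0)$ and $\nu=(n+1,1,\ldots,1)$.
\end{proposition}

\begin{proof}
At $t=0$ the Pieri rule reads $h_r(\cA)|\mu\rangle=\sum|\mu+\beta\rangle$, summed over the $\beta\in\{0,1\}^k$ with $|\beta|=r$ and $\mu+\beta\in\cP$. Consider the alternants $A_\gamma=\det(v_a^{\gamma_b+k-b})_{1\leq a,b\leq k}$ in the ring of Laurent polynomials in $v_1,\ldots,v_k$ modulo the relations $v_1^{n+k}=\cdots=v_k^{n+k}$.

The $A_\gamma$ with $\gamma\in\cP$ are linearly independent. Indeed, their exponents are distinct modulo $n+k$, and $\gamma$ is determined by these residues together with $|\gamma|$. If $\gamma^{(i)}=-1$ for some $i$, then two columns are proportional and $A_\gamma=0$. So the identity $e_r(v)A_\mu=\sum_{|\beta|=r}A_{\mu+\beta}$ coincides with the Pieri rule, and $s_\lambda(\cA)$ acts as multiplication by the Schur polynomial $s_{\lambda'}(v)$.

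Now $s_{\lambda'}A_0=A_{(n+2,1,\ldots,1,0)}$. Transfer the common factor $v_a^{n+k}$ from the first column to the last, and interchange these two columns. The result is $-A_{(n+1,1,\ldots,1)}$.
\end{proof}

We turn to the partition function of the vertex model on a cylinder with $l$ rows. The Cauchy identity gives
\[
Z^\nu_\mu(u_1,\ldots,u_l;t)=\langle\nu|Q(u_1)\cdots Q(u_l)|\mu\rangle=\sum_{\ell(\lambda)\leq l}K^\nu_{\lambda\mu}(t)\,s_\lambda(u_1,\ldots,u_l).
\]
These are the cylindric $q$-Whittaker polynomials, called cylindric Macdonald functions in \cite[Section 6]{K13}. The winding number used there is here absorbed into $\nu$. The case $l=n-1$ of the next corollary is Korff's conjecture, and its second sentence supplies the representation he asked for.

\begin{corollary}[Schur positivity]
Let $k\geq2$. The polynomials $Z^\nu_\mu(u_1,\ldots,u_l;t)$ have Schur coefficients in $\Z_{\geq0}[t]$ for all $\mu,\nu\in\cP$ if and only if $l\leq n+1$. In that range, and with $\mu$ as in (\ref{normal}), $Z^\nu_\mu$ is the character of the graded $GL_l$-module
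\[
\bigoplus_{e\geq0}H^0\Bigl(\fN,\ \cL_\nu\otimes\Lambda^{|\nu|-|\mu|}(\C^k\otimes\C^l)(1)\Bigr)_e .
\]
\end{corollary}

\begin{proof}
The first statement combines Theorem \ref{main} and Proposition \ref{sharp}. For the second, decompose $\Lambda^r(\C^k\otimes\C^l)$ by skew Howe duality. It is the sum, over the partitions $\lambda$ of $r$ with $\ell(\lambda)\leq l$, of $V^\lambda$ tensored with the irreducible $GL_l$-module of highest weight $\lambda$.
\end{proof}

\begin{corollary}[Total positivity]
Every minor of order at most $n+1$ of the Toeplitz matrix $(h_{j-i}(\cA))_{i,j\in\Z}$ acts on $\cH_k[z^{\pm1}]$ by a matrix with entries in $\Z_{\geq0}[t]$.
\end{corollary}

\begin{proof}
Such a minor is zero or a skew Schur polynomial with at most $n+1$ rows. By the Littlewood--Richardson rule it is a non-negative combination of the $s_\lambda(\cA)$ with $\ell(\lambda)\leq n+1$.
\end{proof}

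\begin{remark}
For a single site $h_r(\cA)=z^r\qbin{k}{r}$, and the last corollary says that
\[
\qbin{k}{r}\qbin{k}{s}-\qbin{k}{r+1}\qbin{k}{s-1}\in\Z_{\geq0}[t]\qquad\text{for }r\geq s .
\]
This is the $q$-log-concavity theorem of Butler and Krattenthaler \cite{Butler,Kratt}. Our proof is cohomological. It does not produce a charge statistic on cylindric tableaux, and we leave the search for one open.
\end{remark}

\appendix
\section{Proof of Lemma \ref{strata}}

We compute the local cohomology along each stratum, following the method of \cite{T00,TW}. Weights are regarded as elements of $\mathbb R^k/\mathbb R(1,\ldots,1)$ with its standard inner product.

\subsection*{The contribution of one stratum}

Let $E=E_{d,w}$. Choose any real vector $\nu'$ with $\nu'_1>\cdots>\nu'_k>\nu'_1-n$, and put $\xi=nd+w\nu'-\mu$. The reduction at $\infty$ lowers the degree of $\cE_\alpha$ by one exactly when $\langle\alpha,w\nu'\rangle<0$. The reduction at $0$ does so exactly when $\langle\alpha,\mu\rangle>0$. Using (\ref{normal}) we obtain
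\[
\deg\cE_\alpha=\langle\alpha,d\rangle+\Bigl\lfloor\frac{\langle\alpha,w\nu'\rangle}{n}\Bigr\rfloor+\Bigl\lfloor\frac{-\langle\alpha,\mu\rangle}{n}\Bigr\rfloor .
\]
Since $\langle\alpha,w\nu'\rangle/n$ is not an integer,
\[
\frac{\langle\alpha,\xi\rangle}{n}-2<\deg\cE_\alpha<\frac{\langle\alpha,\xi\rangle}{n}.
\]
By (\ref{split}), all weights of $\mathfrak u=H^0(\cF)$ therefore pair positively with $\xi$. All weights of the normal space $N=H^1(\cE)=H^1(\cF)$ pair negatively with $\xi$. The automorphism group of $E$ is the semidirect product of $T$ and a unipotent group with Lie algebra $\mathfrak u$.

Let $c=\dim N$. The stratum of $E$ is closed in $\fM_{\leq c}$. Filter the local cohomology of a perfect complex $\cG'$ along this stratum by the order of the pole. Then compute the cohomology of the automorphism group by the Chevalley--Eilenberg complex of $\mathfrak u$. This shows that the contribution of the stratum is built by successive extensions from the complexes
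\begin{equation}\label{pieces}
\bigl(\cG'|_E\otimes\det N\otimes S^aN\otimes\Lambda^b\mathfrak u^*\bigr)^T[-c-b],\qquad a,b\geq0 .
\end{equation}
The same description holds in families over $Y$. Every weight of $\det N\otimes S^aN\otimes\Lambda^b\mathfrak u^*$ pairs non-positively with $\xi$, and these pairings tend to $-\infty$ as $a\to\infty$. The fibre of $\Theta$ at $E$ has weight $-d$.

\subsection*{Part (a)}

Take $\cG'=\Theta^n\otimes\cG$ and keep $\nu'$ fixed. As $\cG$ is bounded, every weight of $\cG'|_E$ pairs with $\xi$ to $-n^2\|d\|^2+O(\|d\|)$. This is negative for all but finitely many $(d,w)$, and then (\ref{pieces}) vanishes. For each remaining stratum only finitely many pairs $(a,b)$ contribute, and each gives a shifted vector bundle on $Y$. Hence $R\tau_*\cG'$ is perfect.

\subsection*{Part (b)}

Take $\cG'=\cL_\nu\otimes\cK_e$. The derived restriction of $\cK_e$ to $E$ has cohomology $S^{e-j}\mathfrak u^*\otimes\Lambda^jN^*$ in degree $-j$. Moreover $\Lambda^jN^*\otimes\det N=\Lambda^{c-j}N$. So in (\ref{pieces}) the factors other than $\cL_\nu$ together have only weights which pair non-positively with $\xi$. The fibre of $\cL_\nu$ has weight $\mu-\tilde\nu$, where $\tilde\nu=nd+w\nu$.

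Suppose $\tilde\nu\neq\mu$. As $\nu'$ approaches $\nu$, the pairing $\langle\mu-\tilde\nu,\xi\rangle$ tends to $-\|\mu-\tilde\nu\|^2$, which is negative because $|\tilde\nu|=|\mu|$. Hence there are no $T$-invariants, and the stratum does not contribute.

Suppose $\tilde\nu=\mu$. The set $\cP$ is a fundamental domain for the group of maps $\gamma\mapsto nd+w\gamma$, so $\nu=\mu$. Then (\ref{normal}) forces $d=0$ and $w\mu=\mu$. Thus $w$ is represented in $P$, and $E\cong E_{0,1}$. Here every $\cE_\alpha$ has degree at least $-1$, so $N=0$. The fibre of $\cL_\mu$ has weight zero, and the weights of $\mathfrak u^*$ pair negatively with $\xi$. The only invariants therefore occur for $e=b=0$, and they form one copy of $\C$ in degree zero. \qed

\end{document}
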